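\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{summary}{Main result (informal summary)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle e^*,#1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A normal form proof of the stability of planar fronts]
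{A normal form proof of the stability of planar fronts under nonlocalized perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rijk and van Winden proved that a small bounded perturbation of a spectrally stable planar front in a reaction-diffusion system on $\R^d$ converges to a modulated front at rate $t^{-1}\log t$. We give a short proof under the same hypotheses, and remove the logarithm. An explicit change of variables turns the perturbation equation into the linearized equation with a source that is integrable in time. The only multidimensional linear estimate then required is a gradient bound of heat type, which follows by rescaling the Fourier symbol. No decomposition of the multidimensional semigroup and no tracking scheme are needed. The same change of variables also yields the Hamilton--Jacobi approximation of the interface and asymptotic stability under transversely localized perturbations.
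\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d\ge2$ and $n\ge1$, a symmetric positive-definite matrix $D\in\R^{n\times n}$, and a smooth map $f\colon\R^n\to\R^n$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:rd}
\partial_tu=D\Delta u+f(u),\qquad u(0)=u_0\in\Cub(\R^d),
\end{equation}
where $\Cub$ stands for bounded and uniformly continuous functions. Points of $\R^d$ are written as $(y,z)\in\R^{d-1}\times\R$. We study solutions that start uniformly close to a planar front $\phi(z-ct)$, with no decay required of the perturbation in any direction.

\begin{summary}
If the front is spectrally stable and $E_0=\norm{u_0-\phi}_\infty$ is small, then
\[
u(t,y,z)=\phi\big(z-ct-\sigma(t,y)\big)+O\big(E_0(1+t)^{-1}\big).
\]
The displacement $\sigma$ stays of size $E_0$, and its first and second derivatives in $y$ decay as they do for bounded solutions of the heat equation.
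\end{summary}

The hypotheses are listed in Section~\ref{sec:hyp} and the exact statements in Section~\ref{sec:results}.

\subsection{Existing results}
For $d=1$ the translational eigenvalue is isolated, and spectrally stable bistable fronts attract nearby solutions exponentially fast, up to a shift \cite{Sattinger,Henry}. For $d\ge2$ the spectral gap is lost. Kapitula \cite{Kapitula} obtained algebraic decay of localized perturbations for systems with $D=I$. Merely bounded perturbations were first handled for scalar equations, by means of the comparison principle \cite{MNT,MN,RRM}.

For general systems the problem was solved by de Rijk and van Winden \cite{dRvW}, and theirs is the only earlier proof known to us. Its linear part splits the semigroup into a scalar heat flow and a remainder of order $t^{-1}$. This is done through pointwise kernel bounds, with contour shifts adapted to an on-diagonal and an off-diagonal region. Its nonlinear part defines $\sigma$ by a forced viscous Hamilton--Jacobi equation. The forcing is built from the history of the nonlinearity, one unit time interval after another, so as to produce cancellations in the Duhamel formula. The coupled system for perturbation, modulation and forcing must then be both estimated and shown to have a solution.

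\subsection{Method of proof}
We fix $\sigma$ at each $(t,y)$ by an orthogonality condition, so that it solves a scalar equation and is supplied by the implicit function theorem. Let $v=u(t,y,z+ct+\sigma)-\phi(z)$, and let $L$ be the linearization about the front. One expects $\nabla\sigma$ to be of order $t^{-1/2}$, and $v$, $\nabla^2\sigma$, $\partial_t\sigma$ to be of order $t^{-1}$. The equation for $v$ then contains source terms of order $t^{-1}$, which are not integrable in time. Our main observation is that, for a suitable number $\beta$ and function $p(z)$, all of them cancel in the equation for
\begin{equation}\label{eq:Vintro}
V=\re^{\beta\sigma}\big(v+\abs{\nabla\sigma}^2p\big)-\frac{\re^{\beta\sigma}-1}{\beta}\,\phi'.
\end{equation}
Indeed, $(\partial_t-L)V$ is quadratically small and integrable in time. Consequently we do not need the asymptotics of $\re^{tL}$. It is enough to know that $j$ transverse derivatives of $\re^{tL}$ decay like $t^{-j/2}$. The component of $V$ along $\phi'$ controls $\sigma$. The complementary component controls $v$, and by the one-dimensional spectral gap it decays as fast as $\Delta_yV$. This is why no logarithm appears.

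Several ingredients come from earlier work. Phase conditions of orthogonality type are classical \cite{Henry,Kapitula}. Shifting the solution instead of the profile, and applying $\partial_t-L$ to the linear part $v-\sigma\phi'$ of \eqref{eq:Vintro}, are devices from the theory of wave trains \cite{DSSS,JZ}. The coefficient of $\phi'$ in \eqref{eq:Vintro} is the Cole--Hopf transform, which is applied to a scalar phase equation in \cite{dR,dRvW}. Normal forms have been used for other diffusive stability problems, for example in \cite{HHV,SW}. From \cite{dRvW} we take the control of derivatives by interpolation, and the treatment of the Fourier symbol by the bounded perturbation theorem; the use of complex frequencies there goes back to \cite{HZ}. What we add is the variable \eqref{eq:Vintro}, in which the Cole--Hopf transform acts on the whole system, and the resulting reduction to gradient bounds.

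\subsection{Assumptions}\label{sec:hyp}
Our three hypotheses are those of \cite{dRvW}.

\begin{hypothesis}[Existence of the front]\label{h1}
For some $c\in\R$, the equation $D\phi''+c\phi'+f(\phi)=0$ has a smooth solution $\phi\colon\R\to\R^n$ with finite limits at $\pm\infty$.
\end{hypothesis}

In the frame moving with speed $c$, the linearization about $\phi$ and its restrictions to transverse wavenumber $k\in\R$ are
\[
L=L_0+D\Delta_y,\qquad L_k=L_0-k^2D,\qquad\text{where }L_0=D\partial_z^2+c\partial_z+f'(\phi).
\]
Here $L$ acts on $\Cub(\R^d)$ and $L_k$ on $X=\Cub(\R)$, complexified when necessary.

\begin{hypothesis}[Longitudinal stability]\label{h2}
For some $\theta_1>0$, every nonzero $\lambda\in\spec L_0$ has $\Real\lambda\le-\theta_1$. The point $0$ belongs to $\spec L_0$, and its spectral projection $P$ has range $\operatorname{span}\{\phi'\}$.
\end{hypothesis}

\begin{hypothesis}[Transverse stability]\label{h3}
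For some $k_0,\theta_2,\theta_3>0$, every $\lambda\in\spec L_k$ has $\Real\lambda\le-\theta_2k^2$ if $\abs k\le k_0$, and $\Real\lambda\le-\theta_3$ if $\abs k\ge k_0$.
\end{hypothesis}

We recall the classical description of $P$; see \cite{Palmer84,Palmer88} and \cite[\S3]{Sandstede}. By Hypothesis~\ref{h2}, $L_0$ is Fredholm. Hence the ODE $L_0h=0$ has exponential dichotomies on both half-lines, and the range of $L_0$ is the annihilator of the bounded solutions of the adjoint ODE. Thus there is a smooth $e^*\colon\R\to\R^n$ with
\[
Ph=\pair{h}\phi',\qquad\pair{\phi'}=1,\qquad\pair{L_0h}=0,\qquad\text{where }\pair h=\int_\R e^*\cdot h\rd z,
\]
and $e^*$, $\phi'$ and all their derivatives decay exponentially. We put
\[
Q=I-P,\qquad d_\perp=\pair{D\phi'}.
\]
Lemma~\ref{lem:symbol} shows that $d_\perp>0$.

\subsection{Main results}\label{sec:results}
Hypotheses~\ref{h1}--\ref{h3} are assumed in everything that follows.

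\begin{theorem}[Convergence to a modulated front]\label{thm:main}
There are $C,\eps>0$ with the following property. If $u_0\in\Cub(\R^d)$ and $E_0:=\norm{u_0-\phi}_\infty\le\eps$, then \eqref{eq:rd} has a unique global solution
\[
u\in C\big([0,\infty),\Cub(\R^d)\big)\cap C^\infty\big((0,\infty)\times\R^d\big),
\]
and there is a smooth $\sigma\colon[0,\infty)\times\R^{d-1}\to\R$ such that, for all $t\ge0$,
\begin{gather}
\sup_{y,z}\,\abs{u(t,y,z)-\phi(z-ct-\sigma(t,y))}\le\frac{CE_0}{1+t},\label{eq:main1}\\
\norm{\sigma(t)}_\infty+(1+t)^{1/2}\norm{\nabla\sigma(t)}_\infty+(1+t)\norm{\nabla^2\sigma(t)}_\infty\le CE_0.\label{eq:main2}
\end{gather}
In particular, the front is Lyapunov stable: $\norm{u(t)-\phi(\cdot-ct)}_\infty\le CE_0$ for $t\ge0$.
\end{theorem}

This contains \cite[Theorem~1.4 and Corollary~1.5]{dRvW}, where \eqref{eq:main1} carries an additional factor $\log(2+t)$ and \eqref{eq:main2} has $\Delta\sigma$ in place of the Hessian. The remaining main results of \cite{dRvW} follow quickly from our proof, so we include them.

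\begin{corollary}[Motion of the interface]\label{cor:HJ}
In the setting of Theorem~\ref{thm:main}, the problem
\begin{equation}\label{eq:HJ}
\partial_t\tilde\sigma=d_\perp\Delta_y\tilde\sigma+\tfrac12c\abs{\nabla\tilde\sigma}^2,\qquad\tilde\sigma(0)=\pair{\phi-u_0},
\end{equation}
has a unique solution in $C([0,\infty),\Cub(\R^{d-1}))$ that is smooth for $t>0$, and
\[
\sup_{y,z}\,\abs{u(t,y,z)-\phi(z-ct-\tilde\sigma(t,y))}\le C\Big(E_0^2+E_0\frac{\log(2+t)}{1+t}\Big),\qquad t\ge0.
\]
\end{corollary}

\begin{corollary}[Failure of asymptotic orbital stability]\label{cor:no}
There are data $u_0$ with arbitrarily small $E_0$ for which $\liminf_{t\to\infty}\inf_{a\in\R}\norm{u(t)-\phi(\cdot-a)}_\infty>0$.
\end{corollary}

\begin{corollary}[Transversely localized perturbations]\label{cor:loc}
If $E_0\le\eps$ and $\sup_z\abs{u_0(y,z)-\phi(z)}\to0$ as $\abs y\to\infty$, then $\norm{u(t)-\phi(\cdot-ct)}_\infty\to0$ as $t\to\infty$.
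\end{corollary}

\subsection{Notation}
The symbol $\nabla$ always denotes the gradient in $y$. The norm $\norm{\cdot}_{C^m}$ is the sum of the supremum norms of all derivatives in $(y,z)$ of order at most $m$. We regard $h\in\Cub(\R^d)$ also as an $X$-valued function of $y$, and let $\pair{\cdot}$, $P$, $Q$ act for each fixed $y$. We write $A\lesssim B$ or $A=O(B)$ if $\abs A\le CB$, where $C$ may depend on $d$, $D$, $f$, the front and the number of derivatives involved, but not on time or on the data.

\section{Linear theory: gradient bounds}\label{sec:linear}

We use two textbook facts on semigroups.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The operators $L$ and $L_k$, and their bounded perturbations, generate analytic $C_0$-semigroups \cite[Chapters~2 and~3]{Lunardi}. The growth bound of such a semigroup equals the spectral bound of its generator \cite[Corollary~IV.3.12]{EN}.
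\item\label{S2} If $\norm{\re^{tA}}\le M\re^{\omega t}$ for $t\ge0$ and $B$ is bounded, then $\norm{\re^{t(A+B)}}\le M\re^{(\omega+M\norm B)t}$. Moreover, $\re^{t(A+B)}$ is the sum of the Dyson--Phillips series, and so depends holomorphically on $B$ \cite[Theorems~III.1.3 and~III.1.10]{EN}.
\end{enumerate}

We first turn the spectral hypotheses into a bound for real wavenumbers. Estimates of this kind appear in \cite{LP} and \cite[\S2]{dRvW}.

\begin{lemma}[Symbol bound]\label{lem:symbol}
We have $d_\perp>0$, and there are $M,\theta>0$ such that
\[
\norm{\re^{tL_k}}\le M\re^{-\theta k^2t},\qquad\norm{\re^{tL_0}Q}\le M\re^{-\theta t},\qquad k\in\R,\ t\ge0.
\]
\end{lemma}

\begin{proof}
For small $k$, the simple eigenvalue $0$ of $L_0$ continues to a simple eigenvalue $\lambda_k$ of $L_k$, whose spectral projection $P_k$ tends to $P$ in norm as $k\to0$ \cite[\S VII.1.3]{Kato}. We have
\[
\re^{tL_k}=\re^{t\lambda_k}P_k+\re^{t(L_k-P_k)}(I-P_k).
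\]
The semigroup of $L_0-P$ decays exponentially by Hypothesis~\ref{h2} and \ref{S1}. By \ref{S2}, so does that of $L_k-P_k$, uniformly for small $k$. Since $\Real\lambda_k\le-\theta_2k^2$, we obtain the first bound for small $k$, and $k=0$ gives the second bound. Pairing $L_kP_k\phi'=\lambda_kP_k\phi'$ with $e^*$ gives $\lambda_k\pair{P_k\phi'}=-k^2\pair{DP_k\phi'}$. Hence $d_\perp=-\lim_{k\to0}\lambda_k/k^2\ge\theta_2$.

Let $\nu>0$ be the least eigenvalue of $D$. Diagonalizing $D$ shows that the semigroup of $L_k-f'(\phi)$ is $O(\re^{-\nu k^2t})$. By \ref{S2}, $\norm{\re^{tL_k}}\lesssim\re^{(C-\nu k^2)t}$, which settles large $\abs k$. The remaining $k$ lie in a compact set not containing $0$. For each of them $\re^{tL_k}$ decays exponentially, by Hypothesis~\ref{h3} and \ref{S1}. The decay is locally uniform in $k$ by \ref{S2}, hence uniform on that set.
\end{proof}

The next proposition is all that we need to know about $\re^{tL}$.

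\begin{proposition}[Gradient bounds]\label{prop:linear}
There is a family $(K_t)_{t>0}$, bounded in the space of Schwartz functions on $\R^{d-1}$ with values in the bounded operators on $X$, such that
\begin{equation}\label{eq:kernel}
(\re^{tL}h)(y)=t^{-(d-1)/2}\int_{\R^{d-1}}K_t\Big(\frac{y-y'}{\sqrt t}\Big)h(y')\rd y',\qquad h\in\Cub(\R^d).
\end{equation}
Consequently, for $h\in\Cub^2(\R^d)$, $t\ge0$ and $j=0,1,2$,
\begin{equation}\label{eq:linear}
\norm{\nabla^j\re^{tL}h}_\infty\lesssim(1+t)^{-j/2}\norm h_{C^2}.
\end{equation}
\end{proposition}

\begin{proof}
For $\xi\in\mathbb C^{d-1}$ let $m_t(\xi)=\re^{t(L_0-t^{-1}(\xi\cdot\xi)D)}$, where $\xi\cdot\xi=\sum_i\xi_i^2$. This is an entire function of $\xi$. Let $\xi$ be real, and let $\zeta$ be complex with $\abs\zeta\le1$. Lemma~\ref{lem:symbol} with $k=\abs\xi/\sqrt t$, and \ref{S2} with $B=-t^{-1}(2\xi\cdot\zeta+\zeta\cdot\zeta)D$, give
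\[
\norm{m_t(\xi+\zeta)}\le M\exp\big(-\theta\abs\xi^2+M\norm D(2\abs\xi+1)\big)\lesssim\re^{-\theta\abs\xi^2/2}
\]
uniformly in $t>0$. By Cauchy's estimates, each derivative of $m_t$ obeys the same bound on $\R^{d-1}$. So $(m_t)_{t>0}$ is bounded in the Schwartz space, and hence so is the family of inverse Fourier transforms $K_t(y)=(2\pi)^{1-d}\int\re^{\ri\xi\cdot y}m_t(\xi)\rd\xi$.

If $h=\re^{\ri\xi\cdot y}h_0$ with $\xi$ real and $h_0\in X$, both sides of \eqref{eq:kernel} equal $\re^{\ri\xi\cdot y}\re^{tL_{\abs\xi}}h_0$. Any $h\in\Cub(\R^d)$ is the limit, locally uniformly in $y$, of a bounded sequence of finite sums of such functions: cut off in $y$, periodize, and take Fej\'er means. Both sides of \eqref{eq:kernel} pass to the limit pointwise by dominated convergence. For the left side, this is seen from the Dyson--Phillips series around the Gaussian semigroup $\re^{t(D\Delta+c\partial_z)}$.

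To deduce \eqref{eq:linear}, let the derivatives fall on $K_t$ if $t\ge1$ and on $h$ if $t<1$.
\end{proof}

\section{Nonlinear theory: normal form}\label{sec:normal}

\subsection{Front modulation}
The perturbation $w(t,y,z)=u(t,y,z+ct)-\phi(z)$ solves
\begin{equation}\label{eq:w}
(\partial_t-L)w=F(w):=f(\phi+w)-f(\phi)-f'(\phi)w,\qquad w(0)=u_0-\phi.
\end{equation}
By the local theory of semilinear parabolic equations \cite[Chapter~7]{Lunardi}, there is a unique maximal solution $w\in C([0,T_*),\Cub(\R^d))$. It is smooth for $t>0$, and it is unbounded if $T_*<\infty$. From now on $E_0\le1$ is so small that, by Gr\"onwall's inequality,
\begin{equation}\label{eq:short}
T_*>2\qquad\text{and}\qquad\mu(2)\lesssim E_0,\qquad\text{where }\mu(t):=\sup_{0\le s\le t}\norm{w(s)}_\infty.
\end{equation}
We also have the usual smoothing estimate: for every $m$,
\begin{equation}\label{eq:smooth}
\norm{w(t)}_{C^m}\lesssim\mu(t)\qquad\text{if }t\ge1\text{ and }\mu(t)\le1.
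\end{equation}
Indeed, if $w$ is $O(\mu(t))$ in $C^m$ on $[t-2^{-m},t]$, then so is $f(\phi+w)-f(\phi)$. The semigroup $\re^{s(D\Delta+c\partial_z)}$ gains one derivative at the integrable cost $s^{-1/2}$, so Duhamel's formula shows that $w$ is $O(\mu(t))$ in $C^{m+1}$ on $[t-2^{-m-1},t]$.

\begin{lemma}[Choice of modulation]\label{lem:phase}
There is $\delta\in(0,1]$ such that the following holds if $1\le T<T_*$ and $\mu(T)\le\delta$. There is a function $\sigma$ on $[1,T]\times\R^{d-1}$, whose values do not depend on $T$, such that $\sigma$ and
\begin{equation}\label{eq:vdef}
v(t,y,z):=(\phi+w)\big(t,y,z+\sigma(t,y)\big)-\phi(z)
\end{equation}
are smooth with bounded derivatives of all orders, and for every $m$ and $t\in[1,T]$,
\begin{equation}\label{eq:phase}
\pair v=0,\qquad1+\pair{v_z}\ge\tfrac12,\qquad\norm{\sigma(t)}_{C^m}+\norm{v(t)}_{C^m}\lesssim\mu(t).
\end{equation}
\end{lemma}

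\begin{proof}
The condition $\pair v=0$ says that $a=\sigma(t,y)$ is a zero of
\[
G(t,y,a)=\pair{\phi(\cdot+a)-\phi}+\langle e^*(\cdot-a),w(t,y,\cdot)\rangle.
\]
We have $G|_{a=0}=\pair w$ and $\partial_aG=1+O(\abs a+\mu(t))$. Choose $a_0>0$, and then $\delta$, so small that $\partial_aG\ge\frac12$ for $\abs a\le a_0$ and $\abs{\pair w}<a_0/2$. Then $G$ has exactly one zero $\sigma(t,y)$ in $(-a_0,a_0)$, and
\begin{equation}\label{eq:sigmaw}
\abs\sigma\le2\abs{\pair w},\qquad\sigma=-\pair w+O(\mu(t)^2).
\end{equation}
At this zero $\partial_aG=1+\pair{v_z}$. By \eqref{eq:w} and \eqref{eq:smooth}, all derivatives of $w$ and $G$ are bounded. By the implicit function theorem the same is true of $\sigma$, and hence of $v$. Moreover, $\nabla G$ and all its derivatives in $(y,a)$ are $O(\mu(t))$. Differentiating $\nabla\sigma=-(\nabla G/\partial_aG)|_{a=\sigma}$ repeatedly thus gives $\norm{\sigma(t)}_{C^m}\lesssim\mu(t)$. The bound on $v$ follows from \eqref{eq:smooth}, \eqref{eq:vdef} and the chain rule.
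\end{proof}

For a scalar function $a(t,y)$, let $\Box a$ denote the matrix $(\partial_ta)I-(\Delta_ya)D$. Substituting $(\phi+w)(t,y,z)=(\phi+v)(t,y,z-\sigma)$ into \eqref{eq:w} gives
\begin{equation}\label{eq:v}
(\partial_t-L)v=(\Box\sigma)\phi'+\abs{\nabla\sigma}^2D\phi''+(\partial_t\sigma)v_z+R,
\end{equation}
where
\[
R=F(v)-(\Delta_y\sigma)Dv_z-2D(\nabla\sigma\cdot\nabla)v_z+\abs{\nabla\sigma}^2Dv_{zz}.
\]

\subsection{Change of variables}
We now remove the first two terms on the right of \eqref{eq:v}. Pairing $L_0(z\phi')=2D\phi''+c\phi'$ with $e^*$ gives $\pair{D\phi''}=-c/2$, as in \cite[\S1.5]{dRvW}. Therefore
\[
\pair{D(\phi''+\beta\phi')}=0\qquad\text{for }\beta:=\frac{c}{2d_\perp}.
\]
Since $L_0$ is invertible on $\ker P$, there is a unique $p\in X$ with
\begin{equation}\label{eq:p}
L_0p=D(\phi''+\beta\phi'),\qquad\pair p=0.
\end{equation}
By this ODE, all derivatives of $p$ are bounded. Let $\Psi(a)=\int_0^a\re^{\beta s}\rd s$, and define
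\begin{equation}\label{eq:V}
V=bv-\Psi(\sigma)\phi'+qp,\qquad\text{where }b=\re^{\beta\sigma},\quad q=b\abs{\nabla\sigma}^2.
\end{equation}
Because $\pair v=\pair p=0$, we can recover $\sigma$ and $v$ from
\begin{equation}\label{eq:recover}
\Psi(\sigma)=-\pair V,\qquad v=b^{-1}QV-\abs{\nabla\sigma}^2p.
\end{equation}

\begin{lemma}[Normal form]\label{lem:normal}
The function $V$ satisfies $(\partial_t-L)V=N$, where
\begin{equation}\label{eq:N}
N=b(\partial_t\sigma)v_z+bR+(\Box b)v-2D(\nabla b\cdot\nabla)v+(\Box q)p.
\end{equation}
\end{lemma}

\begin{proof}
For scalar $a(t,y)$ we have the product rule
\[
(\partial_t-L)(ah)=a(\partial_t-L)h+(\Box a)h-2D(\nabla a\cdot\nabla)h.
\]
We apply it to the three terms of $V$, using \eqref{eq:v}, $L_0\phi'=0$ and \eqref{eq:p} respectively. Since $\Box\Psi(\sigma)=b\,\Box\sigma-\beta qD$, we find
\begin{align*}
(\partial_t-L)(bv)&=b(\Box\sigma)\phi'+qD\phi''+b(\partial_t\sigma)v_z+bR+(\Box b)v-2D(\nabla b\cdot\nabla)v,\\
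(\partial_t-L)(-\Psi(\sigma)\phi')&=-b(\Box\sigma)\phi'+\beta qD\phi',\\
(\partial_t-L)(qp)&=-qD\phi''-\beta qD\phi'+(\Box q)p.
\end{align*}
The sum of the right-hand sides is $N$.
\end{proof}

\section{Nonlinear theory: stability analysis}\label{sec:stability}

Let $T$, $\sigma$ and $v$ be as in Lemma~\ref{lem:phase}, and set
\[
\eta=\eta(T)=E_0+\sup_{1\le t\le T}\Big(\norm{\sigma(t)}_\infty+t^{1/2}\norm{\nabla\sigma(t)}_\infty+t\norm{\nabla^2\sigma(t)}_\infty+t\norm{v(t)}_\infty\Big).
\]
By \eqref{eq:vdef}, $\norm w_\infty\le\norm v_\infty+\norm{\phi'}_\infty\norm\sigma_\infty$. Together with \eqref{eq:short}, and with \eqref{eq:phase} at $t=1$, this gives
\begin{equation}\label{eq:start}
\mu(T)\lesssim\eta(T),\qquad\eta(1)+\norm{V(1)}_{C^2}\lesssim E_0.
\end{equation}

\begin{lemma}[The source is integrable]\label{lem:N}
If $\eta\le1$, then $\norm{N(t)}_{C^2}\lesssim\eta^2t^{-5/4}$ for $t\in[1,T]$.
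\end{lemma}

\begin{proof}
Write $h\preceq\gamma$ if $\norm{h(t)}_{C^m}\lesssim\gamma(t)$ on $[1,T]$ for every $m$. Such bounds can be multiplied, and they are preserved by spatial differentiation and by pairing with $e^*$. By \eqref{eq:phase} and \eqref{eq:start} we have $\sigma,v\preceq\eta$, and hence $b\preceq1$ and $(1+\pair{v_z})^{-1}\preceq1$.

Put $\rho=t^{-5/12}$. The Landau--Kolmogorov inequality $\norm h_{C^m}\lesssim\norm h_\infty^{5/6}\norm h_{C^{6m}}^{1/6}$ and the definition of $\eta$ yield
\[
\nabla\sigma\preceq\eta\rho,\qquad\nabla^2\sigma\preceq\eta\rho^2,\qquad v\preceq\eta\rho^2.
\]
As $F(v)=\int_0^1(1-s)f''(\phi+sv)[v,v]\rd s$, it follows that $R\preceq\eta^2\rho^3$. Next we pair \eqref{eq:v} with $e^*$. Since $\pair{\partial_tv}=\pair{L_0v}=0$, we get
\[
\big(1+\pair{v_z}\big)\partial_t\sigma=d_\perp\Delta_y\sigma+\tfrac12c\abs{\nabla\sigma}^2-\pair{D\Delta_yv+R},
\]
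so $\partial_t\sigma\preceq\eta\rho^2$. Thus, if $\partial$ is any of $\partial_t,\partial_{y_1},\dots,\partial_{y_{d-1}}$, then $\partial\sigma\preceq\eta\rho$ and $\nabla\partial\sigma\preceq\eta\rho^2$. Therefore
\[
\partial b=\beta b\,\partial\sigma\preceq\eta\rho,\qquad
\partial q=(\partial b)\abs{\nabla\sigma}^2+2b\,\nabla\sigma\cdot\nabla\partial\sigma\preceq\eta^2\rho^3.
\]
In particular $\Box b\preceq\eta\rho$ and $\Box q\preceq\eta^2\rho^3$. So each term in \eqref{eq:N} is $\preceq\eta^2\rho^3=\eta^2t^{-5/4}$.
\end{proof}

\begin{proposition}[A priori estimate]\label{prop:apriori}
If $\eta\le1$, then $\eta\lesssim E_0+\eta^2$.
\end{proposition}

\begin{proof}
Let $t\in[1,T]$ and $A=E_0+\eta^2$. By Lemma~\ref{lem:normal},
\begin{equation}\label{eq:duhamel}
V(t)=\re^{(t-1)L}V(1)+\int_1^t\re^{(t-s)L}N(s)\rd s.
\end{equation}
Using \eqref{eq:linear}, \eqref{eq:start} and Lemma~\ref{lem:N}, we obtain for $j=0,1,2$
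\begin{equation}\label{eq:gradV}
\norm{\nabla^jV(t)}_\infty\lesssim E_0t^{-j/2}+\eta^2\int_1^t(1+t-s)^{-j/2}s^{-5/4}\rd s\lesssim At^{-j/2}.
\end{equation}
Here the range $s\le t/2$ contributes $O(t^{-j/2})$ to the integral, and the range $s\ge t/2$ contributes $O(t^{-j/2-1/4}\log(1+t))$.

Now read the same equation, for each fixed $y$, as $(\partial_t-L_0)V=D\Delta_yV+N$. We have just shown that the right-hand side is $O(A/t)$. The bound on $\re^{tL_0}Q$ in Lemma~\ref{lem:symbol} therefore gives
\begin{equation}\label{eq:QV}
\norm{QV(t)}_\infty\lesssim E_0\re^{-\theta(t-1)}+A\int_1^t\re^{-\theta(t-s)}s^{-1}\rd s\lesssim At^{-1}.
\end{equation}

It remains to undo the change of variables. Since $\abs\sigma\le1$, we have $b^{-1}\lesssim1$ and $\abs\sigma\lesssim\abs{\Psi(\sigma)}$. Differentiating the first identity in \eqref{eq:recover} gives
\[
\nabla\sigma=-b^{-1}\pair{\nabla V},\qquad\nabla^2\sigma=-b^{-1}\pair{\nabla^2V}-\beta\,\nabla\sigma\otimes\nabla\sigma.
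\]
Also $\abs{\nabla\sigma}^2\le\eta^2/t$. Hence \eqref{eq:recover}, \eqref{eq:gradV} and \eqref{eq:QV} show that $\norm{\nabla^j\sigma(t)}_\infty\lesssim At^{-j/2}$ for $j=0,1,2$, and that $\norm{v(t)}_\infty\lesssim At^{-1}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $E_0>0$. Let $T_1=\sup\{T<T_*:\mu(T)\le\delta\}$. For small $\eps$ we have $T_1\ge2$ by \eqref{eq:short}. The function $\eta$ is continuous on $[1,T_1)$. By \eqref{eq:start} and Proposition~\ref{prop:apriori}, there is $C_0\ge1$ such that
\[
\eta(1)\le C_0E_0,\qquad\text{and}\qquad\eta(T)\le C_0\big(E_0+\eta(T)^2\big)\quad\text{whenever }\eta(T)\le1.
\]
If $4C_0^2\eps<1$, the second inequality excludes the value $\eta(T)=2C_0E_0$. Hence $\eta<2C_0E_0$ on $[1,T_1)$. After decreasing $\eps$, \eqref{eq:start} gives $\mu\le\delta/2$ on $[0,T_1)$. If $T_1$ were finite, this would imply $T_1<T_*$, and then $\mu\le\delta$ slightly beyond $T_1$, a contradiction. So $T_1=T_*=\infty$.

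By \eqref{eq:vdef}, the left side of \eqref{eq:main1} equals $\norm{v(t)}_\infty$. Thus the bound on $\eta$ gives \eqref{eq:main1} and \eqref{eq:main2} for $t\ge1$. Finally, replace $\sigma$ by $\chi(t)\sigma$, extended by zero to $t<1$, where $\chi$ is smooth, vanishes for $t\le3/2$ and equals $1$ for $t\ge2$. This function is smooth on $[0,\infty)\times\R^{d-1}$ and satisfies \eqref{eq:main2}. On $[0,2]$ it also satisfies \eqref{eq:main1}, because $w$ and $\chi\sigma$ are both $O(E_0)$.
\end{proof}

In the remaining proofs, $\sigma$ is the function of Lemma~\ref{lem:phase}, without the cutoff. The estimates of Section~\ref{sec:stability} now hold for all $t\ge1$, with $\eta\lesssim E_0$ and $A\lesssim E_0$.

\begin{proof}[Proof of Corollary~\ref{cor:HJ}]
Let $H_t=\re^{td_\perp\Delta_y}$. A function $\tilde\sigma$ solves \eqref{eq:HJ} exactly when $\Psi(\tilde\sigma(t))=H_t\Psi(\tilde\sigma(0))$. With the maximum principle, this gives existence, uniqueness and $\norm{\tilde\sigma(t)}_\infty\lesssim E_0$. The estimate follows for $t\le2$, so let $t\ge2$.

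If $(\partial_t-L)W=g$, then writing $W=-a\phi'+QW$ with $a=-\pair W$, and pairing with $e^*$, gives
\[
(\partial_t-d_\perp\Delta_y)a=-\Delta_yr-\pair g,\qquad r:=\pair{DQW}.
\]
We use this with $(W,g)=(w,F(w))$ for times $s<1$, and with $(W,g)=(V,N)$ for $s\ge1$. Then $a(0)=\tilde\sigma(0)$ and $a(t)=\Psi(\sigma(t))$. By \eqref{eq:sigmaw}, the jump of $a$ at $s=1$ is $O(E_0^2)$. By \eqref{eq:short} and Lemma~\ref{lem:N}, $\int_0^t\norm{g(s)}_\infty\rd s\lesssim E_0^2$. By \eqref{eq:short}, \eqref{eq:gradV} and \eqref{eq:QV}, $r(s)$ is $O(E_0/(1+s))$ for all $s$, and so is $\Delta_yr(s)$ for $s\ge1$. In $H_{t-s}\Delta_yr(s)$ we let the Laplacian fall on the heat kernel if $s\le t-1$, and on $r$ otherwise. Duhamel's formula then yields
\[
\norm{\Psi(\sigma(t))-H_t\tilde\sigma(0)}_\infty\lesssim E_0^2+\int_0^t\frac{E_0\rd s}{(1+t-s)(1+s)}\lesssim E_0^2+E_0\frac{\log(2+t)}{1+t}.
\]
Since $H_t\tilde\sigma(0)=\Psi(\tilde\sigma(t))+O(E_0^2)$, the same bound holds for $\sigma(t)-\tilde\sigma(t)$. The claim now follows from \eqref{eq:main1}.
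\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
Take $u_0=\phi-\kappa\tanh(y_1)\phi'$ with small $\kappa>0$. Then $E_0\lesssim\kappa$ and $\tilde\sigma(0)=\kappa\tanh y_1$. The heat flow preserves limits at $y_1=\pm\infty$, so for each $t$ we have $\tilde\sigma(t,y)\to\pm\kappa$ as $y_1\to\pm\infty$. By Corollary~\ref{cor:HJ} and the triangle inequality, the lower limit in question is at least
\[
\tfrac12\norm{\phi(\cdot-\kappa)-\phi(\cdot+\kappa)}_\infty-O(\kappa^2)=\kappa\norm{\phi'}_\infty-O(\kappa^2)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loc}]
Let $Y\subset\Cub(\R^d)$ be the closed subspace of all $h$ with $\norm{h(y)}_X\to0$ as $\abs y\to\infty$. By \eqref{eq:kernel}, $\re^{tL}$ is uniformly bounded and preserves $Y$. If $h$ has bounded support in $y$, then \eqref{eq:kernel} gives $\norm{\re^{tL}h}_\infty\to0$ as $t\to\infty$. By density, this holds for all $h\in Y$.

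The map $F$ also preserves $Y$, so Picard iteration for \eqref{eq:w} shows that $w(t)\in Y$ for all $t$. By \eqref{eq:sigmaw} and \eqref{eq:vdef}, $\sigma(t)$ and $v(t)$ lie in $Y$. So do their spatial derivatives, which are uniform limits of difference quotients. Hence $V(1)\in Y$ and $N(s)\in Y$ for all $s\ge1$. Lemma~\ref{lem:N} and dominated convergence in \eqref{eq:duhamel} now give $\norm{V(t)}_\infty\to0$. Thus $\norm{\sigma(t)}_\infty\to0$ by \eqref{eq:recover}, and \eqref{eq:main1} finishes the proof.
\end{proof}

\section{Outlook and open problems}

The identity in Lemma~\ref{lem:normal} does not require $\sigma$ to be small. It may therefore be useful for initial displacements of large amplitude and small slope, a problem raised in \cite[\S7]{dRvW} that we do not treat here. We also leave open whether the logarithm can be removed from Corollary~\ref{cor:HJ}.

\end{document}
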